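\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\eps}{\varepsilon}

\title{Connected components of monomial crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The subject of this paper is the monomial crystal $\M$ of Nakajima \cite{N}, together with its variants due to Kashiwara \cite{K4}. Hernandez and Nakajima proved that, if the Dynkin diagram has no odd cycle, every connected component of $\M$ is isomorphic to a component of the crystal $\B(\lambda)$ of some extremal weight module \cite[Theorem~2.2]{HN}. We first find the exact range of this theorem. Kashiwara's crystals $\M_d$ exist for every symmetrizable Cartan matrix. They depend on integers $d$ attached to the oriented edges of the diagram, and $d=0$ gives $\M$. We show that the embedding theorem holds for $\M_d$ if and only if, for every cycle, the sum of $d$ along it is smaller in absolute value than its length. In that case every component of every $\B(\lambda)$ also occurs in $\M_d$ (Theorem~\ref{emb}). Every diagram admits such a $d$.

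The embedding theorem identifies neither $\lambda$ nor the component. Let $\B_0(\lambda)$ be the component of the generator $u_\lambda$ of $\B(\lambda)$. When the theorem holds, every component contains an extremal monomial, so the natural complete statement would be:
\begin{itemize}
\item[(P)] \emph{If $m$ is extremal of weight $\mu$, there is an isomorphism from the component of $m$ to $\B_0(\mu)$ which sends $m$ to $u_\mu$.}
\end{itemize}
For the crystal of the modified quantized enveloping algebra, this is the condition (C1) in Nakashima's criterion for a Peter--Weyl decomposition \cite{Ns}. It is classical in finite type, and Beck and Nakajima proved it in affine type \cite[\S4]{BN}.

We prove (P) for all hyperbolic Cartan matrices of rank two. In that case the components are classified by the Weyl group orbits of weights (Theorem~\ref{two}), and we give explicit inequalities for $\B_0(\lambda)$ (Corollary~\ref{ineq}). We then show that (P) is false in general. For a symmetric Cartan matrix of rank three we exhibit a component of $\M$ which violates (P) and contains two extremal monomials whose weights have different lengths (Theorem~\ref{three}). We do not classify the Cartan matrices which satisfy (P); see Section~\ref{disc}.

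The sufficiency in Theorem~\ref{emb} adapts the argument of \cite{K4,HN}. The necessity is related to work of Gunawan and Scrimshaw \cite{GS}, who found Kirillov--Reshetikhin crystals among the monomials for the oriented cycle of type $A_n^{(1)}$. In rank two, Sagaki--Yu \cite{SY} and Hiasa \cite{H1} compared $\B_0(\lambda)$ with Lakshmibai--Seshadri paths and showed that $\B(\lambda)$ is connected for special $\lambda$. Our treatment of all the components uses Hiasa's inequalities for $\B(\lambda)$ \cite{H2}, and Littelmann's root operators and idea of deforming paths \cite{L}.

\section{Background}

This section fixes notation and collects the results on crystals that we need.

\subsection{Extremal weight crystals}
Let $C=(C_{i,j})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, with weight lattice $P$, Weyl group $W$, and $\alpha_j(\alpha_i^\vee)=C_{i,j}$. We put $\lambda_i=\lambda(\alpha_i^\vee)$, and call $i,j$ \emph{adjacent} if $C_{i,j}<0$. A subcrystal is a union of connected components. We write $b\sim b'$ if there is an isomorphism from the component of $b$ to that of $b'$ which sends $b$ to $b'$.

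The crystal of the modified quantized enveloping algebra is
\[
\widetilde\B=\bigsqcup_{\lambda\in P}\B(\infty)\otimes T_\lambda\otimes\B(-\infty).
\]
The group $W$ acts on it by operators $S_w$. If $\wt(b)=\mu$, then $S_ib=\tf_i^{\mu_i}b$ for $\mu_i\ge0$ and $S_ib=\te_i^{-\mu_i}b$ for $\mu_i\le0$. We call $b$ \emph{$i$-extremal} if $\eps_i(b)=0$ or $\varphi_i(b)=0$; then $S_ib$ is $i$-extremal too. We call $b$ \emph{extremal} if $S_wb$ is $i$-extremal for all $w$ and $i$. The following facts are due to Kashiwara (\cite[\S8.2, \S9.3]{K1}, \cite[\S3.1]{K2}).
\begin{itemize}
\item[(K1)] $\B(\lambda)$ is a subcrystal of $\B(\infty)\otimes T_\lambda\otimes\B(-\infty)$. It contains the extremal element $u_\lambda=u_\infty\otimes t_\lambda\otimes u_{-\infty}$. We have $\B(\lambda)\simeq\B(w\lambda)$ and $S_wu_\lambda\sim u_{w\lambda}$. For dominant (resp.\ antidominant) $\lambda$, $\B(\lambda)$ is the usual highest (resp.\ lowest) weight crystal.
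\item[(K2)] Every component of $\widetilde\B$ contains an extremal element and is isomorphic to a component of some $\B(\lambda)$.
\end{itemize}

\subsection{Sequences of heights}
Let $\iota=(i_k)_{k\in\ZZ}$ be a sequence in which every $i\in I$ occurs infinitely often in both directions. Let $\HH_\iota$ be the set of pairs $b=(h,\mu)\in\ZZ^\ZZ\times P$ with $h_k=0$ for $k\gg0$ and $h_k=\mu_{i_k}$ for $k\ll0$. Put
\[
\wt(b)=\mu,\qquad \eps_i(b)=-\min\{h_k\mid i_k=i\},\qquad \varphi_i(b)=\eps_i(b)+\mu_i .
\]
If $\varphi_i(b)>0$, then $\tf_i$ \emph{acts at} the smallest $k$ attaining this minimum: it subtracts $\alpha_i$ from $\mu$, $1$ from $h_k$, and $C_{i_l,i}$ from $h_l$ for each $l<k$. If $\eps_i(b)>0$, then $\te_i$ makes the opposite changes at the largest $k$ attaining the minimum. In the other cases the operators give $0$. Up to sign, the $h_k$ are the functions $\sigma_k$ of \cite{NZ}.

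\begin{lem}\label{heights}
The crystals $\HH_\iota$ and $\widetilde\B$ have the same connected components up to isomorphism. If $h_k=0$ for $k\ge N$ and $h_k=\mu_{i_k}$ for $k<N$, then $(h,\mu)\sim u_\mu$.
\end{lem}

\begin{proof}
Let $\B_i=\{b_i(x)\mid x\in\ZZ\}$ be the elementary crystals. Let $\mathcal P^+=\cdots\otimes\B_{i_2}\otimes\B_{i_1}$ and $\mathcal P^-=\B_{i_0}\otimes\B_{i_{-1}}\otimes\cdots$ consist of the finitely supported tensors. To $\cdots\otimes b_{i_1}(-x_1)\otimes t_\lambda\otimes b_{i_0}(-x_0)\otimes\cdots$ we attach
\begin{equation}\label{xh}
\mu=\lambda-\sum_kx_k\alpha_{i_k},\qquad
h_k=\begin{cases}
-x_k-\sum_{l>k}C_{i_k,i_l}x_l&\text{if }k\ge1,\\
\mu_{i_k}+x_k+\sum_{l<k}C_{i_k,i_l}x_l&\text{if }k\le0.
\end{cases}
\end{equation}
Given $(h,\mu)$, these equations determine the $x_k$ with $k\ge1$ by descending induction, those with $k\le0$ by ascending induction, and then $\lambda$. Thus we have a bijection $\bigsqcup_\lambda\mathcal P^+\otimes T_\lambda\otimes\mathcal P^-\to\HH_\iota$. By the tensor product rule it is an isomorphism.

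The crystal $\mathcal P^+$ is a disjoint union of crystals $\B(\infty)\otimes T_\nu$, in which the zero sequence generates $\B(\infty)$, and dually for $\mathcal P^-$ (\cite[7.2.4]{K3}; see also the proof of \cite[Theorem~2.2]{HN}). This gives the first assertion, and the second for $N=1$. For other $N$, shift the indices.
\end{proof}

\section{Monomial crystals}

In this section we decide for which monomial crystals the embedding theorem holds.

\subsection{Construction}
Choose a function $i\mapsto\sigma_i$ from $I$ to $\{0,1\}$. For adjacent $i,j$ choose integers
\[
d_{i,j}=-d_{j,i}\equiv\sigma_i+\sigma_j+1\pmod 2 .
\]
Let $\M_d$ be the set of monomials $m=e^\mu\prod Y_{i,l}^{u_{i,l}}$ in variables $Y_{i,l}$ with $l\equiv\sigma_i \pmod 2$, where $\mu\in P$ and $\sum_lu_{i,l}=\mu_i$. A \emph{site} is a pair $(i,l)$ with $l\equiv\sigma_i+1 \pmod 2$. For a site put
\[
A_{i,l}=e^{\alpha_i}Y_{i,l-1}Y_{i,l+1}\prod_{j:\,C_{j,i}<0}Y_{j,l+d_{j,i}}^{C_{j,i}},
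\qquad h_{i,l}(m)=\sum_{l'>l}u_{i,l'} .
\]
Set $\wt(m)=\mu$, $\eps_i(m)=-\min_lh_{i,l}(m)$ and $\varphi_i(m)=\eps_i(m)+\mu_i$. If $\varphi_i(m)>0$, then $\tf_im=mA_{i,l}^{-1}$ for the smallest $l$ attaining the minimum. If $\eps_i(m)>0$, then $\te_im=mA_{i,l}$ for the largest such $l$. In the other cases the operators give $0$.

The substitutions $Y_i(n)=Y_{i,2n+\sigma_i}$ and $c_{ji}=(1+d_{j,i}+\sigma_i-\sigma_j)/2$ identify these crystals with those of \cite[\S4]{K4}, the weight being recorded by $e^\mu$. One can take $d=0$ exactly when there is no odd cycle, and this is the crystal $\M$ of \cite{N,HN}.

\subsection{The embedding theorem}
A \emph{cycle} is a sequence $j_0,\dots,j_{r-1},j_r=j_0$ with $r\ge3$, in which $j_0,\dots,j_{r-1}$ are distinct and consecutive terms are adjacent.

\begin{thm}\label{emb}
For any symmetrizable $C$ and any $d$, the following are equivalent.
\begin{enumerate}
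\item Every cycle satisfies $|d_{j_0,j_1}+\dots+d_{j_{r-1},j_r}|<r$.
\item Every component of $\M_d$ is isomorphic to a component of some $\B(\lambda)$.
\item Up to isomorphism, the components of $\M_d$ are exactly the components of the crystals $\B(\lambda)$, $\lambda\in P$.
\end{enumerate}
\end{thm}

\begin{proof}
For sites $(i,l)$ and $(j,l')$ with $i,j$ adjacent, write $(i,l)\succ(j,l')$ if $l'<l+d_{j,i}$. Since $l'-l-d_{j,i}$ is odd, this means $l'\le l-1-d_{i,j}$, and exactly one of $(i,l)\succ(j,l')$ and $(j,l')\succ(i,l)$ holds. Multiplication by $A_{i,l}^{-1}$ subtracts $1$ from $h_{i,l}$, subtracts $2$ from $h_{i,l'}$ for $l'<l$, and subtracts $C_{j,i}$ from $h_{j,l'}$ when $(i,l)\succ(j,l')$. It changes no other height.

Assume (1). Give a step from $i$ to an adjacent $j$ the cost $1+d_{i,j}-1/|I|$. A cycle has nonnegative cost, and so has a step followed by its reverse. Hence all closed walks have nonnegative cost. Let $\psi_j$ be the least cost of a walk ending at $j$. Then $\psi_j<\psi_i+1+d_{i,j}$ for adjacent $i,j$, so $(i,l)\succ(j,l')$ implies $l+\psi_i>l'+\psi_j$. Enumerate the sites as $(i_k,l_k)_{k\in\ZZ}$ so that $l_k+\psi_{i_k}$ is nondecreasing. By the previous paragraph,
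\[
m\longmapsto\bigl((h_{i_k,l_k}(m))_k,\wt(m)\bigr)
\]
commutes with the operators. It is a bijection $\M_d\to\HH_\iota$, because $u_{i,l}=h_{i,l-1}-h_{i,l+1}$. Now (3) follows from Lemma~\ref{heights}, (K1) and (K2). Clearly (3) implies (2).

Suppose that (1) fails. Reversing a cycle if necessary, we find one with $\sum_a(1+d_{j_a,j_{a+1}})\le0$. Take a site $(j_0,l_0)$ and put $l_{a+1}=l_a-1-d_{j_a,j_{a+1}}$ for $0\le a\le r-2$. Then $(j_a,l_a)\succ(j_{a+1},l_{a+1})$ for all $a\in\ZZ/r\ZZ$. The monomial
\[
m=\prod_{a\in\ZZ/r\ZZ}Y_{j_a,l_a-1}Y_{j_a,l_a+1}^{-1}
\]
of weight $0$ has height $-1$ at these $r$ sites and height $0$ elsewhere. Therefore
\begin{equation}\label{cyc}
\eps_{j_a}(m)=\varphi_{j_a}(m)=1,\qquad\eps_{j_{a+1}}(\tf_{j_a}m)=0\qquad(a\in\ZZ/r\ZZ).
\end{equation}
If (2) held, then by (K1) and Lemma~\ref{heights} some $b\in\HH_\iota$ would satisfy \eqref{cyc}. Let $k_a$ be the index at which $\tf_{j_a}$ acts on $b$, so that $h_{k_a}=-1$. By \eqref{cyc} the operator $\tf_{j_a}$ changes $h_{k_{a+1}}$. Hence $k_{a+1}<k_a$ for all $a\in\ZZ/r\ZZ$, which is impossible.
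\end{proof}

\begin{rem}
Condition (1) can be met for every $C$, in particular in type $A_{2l}^{(1)}$. Order $I$ totally, and take $\sigma=0$ and $d_{i,j}=1$ for adjacent $i<j$.
\end{rem}

\section{Connected components -- rank two}

Throughout this section $I=\{1,2\}$, $a_1=-C_{1,2}$, $a_2=-C_{2,1}$ and $a_1a_2>4$. Our goal is the following.

\begin{thm}\label{two}
Every component of $\M$ is isomorphic to $\B_0(\lambda)$ for a weight $\lambda$ which is unique up to $W$. The extremal monomials of a component form a single $W$-orbit, and \textup{(P)} holds. The same statements hold for the components of $\widetilde\B$.
\end{thm}

By Theorem~\ref{emb} and Lemma~\ref{heights} we may work in $\HH=\HH_\iota$, where $i_k=1$ for odd $k$ and $i_k=2$ for even $k$. We regard $\B(\lambda)$ as a subcrystal of $\HH$ by \eqref{xh}.

\subsection{Folded paths}
Define $w_k\in W$ for $k\in\ZZ$ by $w_1=1$ and $w_{k+1}=s_{i_k}w_k$. On the plane $\RR\otimes P$ consider the linear forms $\beta_k(\nu)=(w_k\nu)(\alpha_{i_k}^\vee)$. They satisfy
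\[
(w_k\nu)(\alpha_{i_{k-1}}^\vee)=-\beta_{k-1}(\nu),\qquad
\beta_{k-1}+\beta_{k+1}=a_{i_{k+1}}\beta_k .
\]
Put $\gamma_k=\bigl(a_1a_2+\sqrt{a_1a_2(a_1a_2-4)}\bigr)/(2a_{i_k})$. Then $\gamma_k^{-1}+\gamma_{k+1}=a_{i_k}$ and $\gamma_0\gamma_1>1$. So the plane has a basis $\xi,\zeta$ with $\beta_0(\xi)=\beta_0(\zeta)=1$ and
\[
\beta_{k+1}(\xi)=\gamma_k\beta_k(\xi),\qquad\beta_k(\zeta)=\gamma_{k+1}\beta_{k+1}(\zeta).
\]
We have $\beta_k(\zeta)\to0$ as $k\to+\infty$, and $\beta_k(\xi)\to0$ as $k\to-\infty$. The cone $\Gamma=(\RR_{\ge0}\xi+\RR_{\ge0}\zeta)\setminus\{0\}$ is the set on which all the $\beta_k$ are positive. Since $w_{k+2}=w_kw_3$, it is stable under $w_3$.

\begin{defi}
Let $\eta\colon[0,1]\to\RR\otimes P$ be a continuous piecewise linear path with $\eta(0)=0$ and derivative in $\Gamma$. Let $\tau=(\tau_k)_{k\in\ZZ}$ satisfy $\tau_{k+1}\le\tau_k$, with $\tau_k=0$ for $k\gg0$ and $\tau_k=1$ for $k\ll0$. The \emph{folded path} of $(\eta,\tau)$ is the continuous path $\pi$ with $\pi(0)=0$ and $\pi'=w_k\eta'$ on $(\tau_k,\tau_{k-1})$. A \emph{fold} is an index $k$ with $0<\tau_k<1$.

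We say that $(\eta,\tau)$ \emph{represents} $(h,\mu)\in\HH$ if $h_k=\pi(\tau_k)(\alpha_{i_k}^\vee)$ for all $k$ and $\mu=\pi(1)$. Let $\HH(\eta)$ be the set of elements represented by $(\eta,\tau)$ for some $\tau$.
\end{defi}

Suppose that $(\eta,\tau)$ represents $(h,\mu)$. Put $\lambda=\eta(1)$, $p_k=\beta_k(\lambda)$ and $c_k=\beta_k(\eta(\tau_k))$. On $[\tau_k,\tau_{k-1}]$ we have $\pi=w_k\eta-\sum_{l\ge k}c_l\alpha_{i_l}$. Hence
\begin{equation}\label{ch}
h_k=-c_k-\sum_{l>k}C_{i_k,i_l}c_l,\qquad
\mu=w_N\lambda-\sum_{l\ge N}c_l\alpha_{i_l}\quad(N\ll0).
\end{equation}
It follows that the $c_k$ are integers determined by $h$, and that $\lambda\in P$. As $\beta_k\circ\eta$ is strictly increasing, $\eta$ and $h$ determine $\tau$. The folds are the $k$ with $0<c_k<p_k$. In the coordinates \eqref{xh} we have $c_k=x_k$ for $k\ge1$ and $c_k=x_k+p_k$ for $k\le0$.

\begin{lem}\label{path}
$\HH(\eta)$ is a subcrystal of $\HH$. If $(\eta,\tau)$ and $(\bar\eta,\bar\tau)$ have the same folded path and represent $b$ and $\bar b$, then $b\sim\bar b$.
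\end{lem}

\begin{proof}
Fix $i$ and let $H(t)=\pi(t)(\alpha_i^\vee)$. When $i_k=i$, the function $H$ is strictly increasing on $[\tau_k,\tau_{k-1}]$ and strictly decreasing on $[\tau_{k-1},\tau_{k-2}]$. So $\min H=-\eps_i(b)$.

Suppose that $\tf_i$ acts on $b$ at $k$. Then $\tau_k$ is the last time at which $H$ is minimal, and $H(\tau_{k-1})\ge h_{k-2}\ge h_k+1$. The first time $t>\tau_k$ with $H(t)=h_k+1$ therefore satisfies $t\le\tau_{k-1}$. Replacing $\tau_k$ by $t$ adds $1$ to $c_k$, so the new pair represents $\tf_ib$ by \eqref{ch}. Its folded path is obtained by applying $s_i$ to $\pi'$ on $(\tau_k,t)$. This is Littelmann's root operator, and it depends only on $\pi$. The case of $\te_i$ is symmetric, with the first minimum in place of the last.

It remains to see that, for fixed $\eta$, the path $\pi$ determines $\tau$. This holds because $w_k\nu-w_l\nu=\sum_{k\le j<l}\beta_j(\nu)\alpha_{i_j}\ne0$ for $\nu\in\Gamma$ and $k<l$. The components of $b$ and $\bar b$ are thus both identified with the set of paths generated from $\pi$ by the root operators.
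\end{proof}

For each $N$, the sequence with $\tau_N=0$ and $\tau_{N-1}=1$ represents $S_{w_N}u_\lambda$. Indeed this is true for $N=1$, and $S_{i_N}$ moves $\tau_N$ from $0$ to $1$. So the elements without folds form the orbit of $u_\lambda$.

\subsection{The component $\B_0(\lambda)$}
Let $\lambda\in P\cap\Gamma$ and write $\lambda=x\xi+y\zeta$. Both $x$ and $y$ are positive, since $p_k\ge1$ for all $k$. Let $\eta_\lambda^+$ and $\eta_\lambda^-$ be the paths from $0$ to $\lambda$ which are linear on each half of $[0,1]$ and satisfy
\[
\eta_\lambda^+(1/2)=x\xi,\qquad\eta_\lambda^-(1/2)=y\zeta .
\]

\begin{lem}\label{nofold}
An extremal element of $\HH(\eta_\lambda^-)$ has no fold.
\end{lem}

\begin{proof}
Let $b$ be such an element. Define $N=N(b)$ and $M=M(b)$ by $\tau_N=0<\tau_{N-1}$ and $\tau_M<1=\tau_{M-1}$. The first segment of $\pi$ shows that $\eps_{i_{N-1}}(b)>0$, and the last shows that $\varphi_{i_M}(b)>0$. Since $b$ is extremal, $i_M\ne i_{N-1}$. Writing $i=i_N=i_M$ and $j$ for the other index, we get
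\begin{equation}\label{par}
\eps_i(b)=0<\varphi_i(b),\qquad\varphi_j(b)=0<\eps_j(b).
\end{equation}

The operator $S_i$ changes only the $\tau_k$ with $i_k=i$, so $N(S_ib)$ is $N$ or $N+1$. As $\eps_i(S_ib)>0$, \eqref{par} applied to $S_ib$ gives $N(S_ib)=N+1$. Moreover the new $\tau_N$ is at most the unchanged $\tau_{N-1}$. Suppose that $\tau_{N-1}\le1/2$. Repeating this step, we find for every $k\ge N$ an element of $\HH(\eta_\lambda^-)$ with $0<\tau_k\le1/2$. Its integer $c_k$ satisfies $0<c_k\le y\beta_k(\zeta)$, which is impossible for large $k$. Hence $\tau_{N-1}>1/2$.

In the same way $M(S_jb)=M-1$, and the new $\tau_{M-1}$ is at least $\tau_M$. If $\tau_M\ge1/2$, we obtain for every $k<M$ an element with $0<p_k-c_k\le x\beta_k(\xi)$, which is impossible for $k\ll0$. Hence $\tau_M<1/2<\tau_{N-1}$. This forces $M\ge N$, so there is no fold.
\end{proof}

\begin{cor}\label{ineq}
For $\lambda\in P\cap\Gamma$ we have $\B_0(\lambda)=\HH(\eta_\lambda^-)$, and the extremal elements of this crystal are the $S_wu_\lambda$. Explicitly, $\B_0(\lambda)$ corresponds under \eqref{ch} to the integer sequences $c$ with $c_k=0$ for $k\gg0$ and $c_k=p_k$ for $k\ll0$ such that, for all $k$,
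\[
0\le c_k\le p_k,\qquad
c_{k+1}\le\max\bigl\{c_k/\gamma_{k+1},\ p_{k+1}-\gamma_k(p_k-c_k)\bigr\}.
\]
\end{cor}

\begin{proof}
By Lemma~\ref{heights} and (K2), each component of $\HH(\eta_\lambda^-)$ contains an extremal element. By Lemma~\ref{nofold}, every such element lies in the orbit of $u_\lambda$. This proves the first sentence. The maximum above equals $\beta_{k+1}(\eta_\lambda^-(\tau_k))$, so the last inequality says that $\tau_{k+1}\le\tau_k$.
\end{proof}

\subsection{The other components}
We use the following theorem of Hiasa \cite[Theorem~1.2]{H2}, rewritten in the coordinates $c_k$. Every $W$-orbit in $P$ without dominant or antidominant weights contains a weight $\lambda$, with all $p_k>0$, for which $\B(\lambda)$ is given by the inequalities
\begin{equation}\label{hiasa}
0\le c_k\le p_k,\qquad c_{k+1}\le\gamma_kc_k,\qquad p_k-c_k\le\gamma_{k+1}(p_{k+1}-c_{k+1})\qquad(k\in\ZZ).
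\end{equation}
For such $\lambda$ we have $\B(\lambda)\subset\HH(\eta_\lambda^+)$. To see this, define $\tau_k$ by $\beta_k(\eta_\lambda^+(\tau_k))=c_k$. Then $\tau_{k+1}\le\tau_k$ follows from the second condition in \eqref{hiasa} if $\tau_k\le1/2$, and from the third if $\tau_k\ge1/2$.

\begin{lem}\label{erase}
If $b\in\HH(\eta)$, then the component of $b$ is isomorphic to $\B_0(\lambda')$ for some $\lambda'\in P\cap\Gamma$.
\end{lem}

\begin{proof}
We use induction on the number of folds. Let $\lambda=\eta(1)$. For $0\le s\le1$ put $\eta_s=(1-s)\eta+s\eta_\lambda^-$, and define $\tau_k(s)$ by $\beta_k(\eta_s(\tau_k(s)))=c_k$. These are continuous functions of $s$, and the set of folds does not depend on $s$. By \eqref{ch}, the pair $(\eta_s,\tau(s))$ represents $b$ as long as $\tau_{k+1}(s)\le\tau_k(s)$ for all $k$. If the times of two consecutive folds never coincide, then $b\in\HH(\eta_\lambda^-)=\B_0(\lambda)$.

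Otherwise we stop at the first $s$ at which they do. We may thus assume that $\tau_{k+1}=\tau_k=t_0\in(0,1)$. Define $\bar\eta$ and $\bar\tau$ by
\[
\bar\eta'=\begin{cases}w_3\eta'&\text{on }(0,t_0),\\ \eta'&\text{on }(t_0,1),\end{cases}
\qquad
\bar\tau_l=\begin{cases}\tau_{l+2}&\text{if }l\ge k,\\ \tau_l&\text{if }l<k.\end{cases}
\]
Since $w_lw_3=w_{l+2}$, the pair $(\bar\eta,\bar\tau)$ has the same folded path as $(\eta,\tau)$. It represents the element $\bar b\in\HH$ obtained from $b$ by deleting the entries $h_k$ and $h_{k+1}$, and it has two folds fewer. Lemma~\ref{path} gives $b\sim\bar b$, and the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
By (K1), (K2), the inclusion $\B(\lambda)\subset\HH(\eta_\lambda^+)$ and Lemma~\ref{erase}, every component is isomorphic to some $\B_0(\lambda)$ with $\lambda$ dominant, antidominant or in $\Gamma$. In all three cases the extremal elements of $\B_0(\lambda)$ are the $S_wu_\lambda$. For $\lambda\in\Gamma$ this is Corollary~\ref{ineq}. For dominant $\lambda$, an extremal element is conjugate to one of dominant weight, which is a highest weight element and so equals $u_\lambda$. The antidominant case is dual. Therefore the component determines $W\lambda$, and (P) follows from $S_wu_\lambda\sim u_{w\lambda}$.
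\end{proof}

\section{Connected components -- rank three}

In this section we disprove (P). We take
\[
C=\begin{pmatrix}2&-3&0\\-3&2&-4\\0&-4&2\end{pmatrix},\qquad\sigma=(0,1,0),\qquad d=0,
\]
and the invariant form with $(\alpha_i,\alpha_j)=C_{i,j}$. As $C$ is invertible, we write a weight $\mu$ as $(\mu_1,\mu_2,\mu_3)$ and omit the factors $e^\mu$. Thus
\begin{gather*}
A_{1,l}=Y_{1,l-1}Y_{1,l+1}Y_{2,l}^{-3},\qquad A_{3,l}=Y_{3,l-1}Y_{3,l+1}Y_{2,l}^{-4},\\
A_{2,l}=Y_{2,l-1}Y_{2,l+1}Y_{1,l}^{-3}Y_{3,l}^{-4}.
\end{gather*}

\begin{thm}\label{three}
The monomials
\[
m=(Y_{1,0}Y_{1,2})^{-93}\,Y_{2,1}^{-9}\,(Y_{3,-2}Y_{3,0})^{72},\qquad
m'=(Y_{1,0}Y_{1,2})^{-96}\,Y_{2,-1}^{16}\,(Y_{3,-2}Y_{3,0})^{68}
\]
are extremal and lie in the same component of $\M$. Their weights $\mu=-93\alpha_1+72\alpha_3$ and $\mu'=-96\alpha_1+68\alpha_3$ satisfy $(\mu',\mu')=(\mu,\mu)+14$, so they are not $W$-conjugate. Moreover $m\not\sim u_\mu$.
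\end{thm}

\subsection{A criterion for extremality}
Extremality consists of infinitely many conditions, and we first reduce it to finitely many. For adjacent $i,j$, we say that a monomial $n$ satisfies $D(i,j)$ if
\[
h_{i,l}(n)+2h_{j,l'}(n)\ge0\qquad\text{for all sites $(i,l)$, $(j,l')$ with $l>l'$.}
\]
Taking $l\gg0$ shows that $D(i,j)$ implies $\eps_j(n)=0$.

\begin{lem}\label{flip}
If $n$ satisfies $D(i,j)$, then $S_jn$ satisfies $D(j,i)$.
\end{lem}

\begin{proof}
We have $S_jn=\tf_j^{\varphi_j(n)}n$. By induction on $r$, the $r$-th application of $\tf_j$ acts at the smallest $l$ with $h_{j,l}(n)<r$. Hence, for $l\in\ZZ$, the number of applications at grades $\ge l$ is
\[
\theta(l)=\min_{l'<l}h_{j,l'}(n).
\]
This function is nonnegative and nonincreasing, and $D(i,j)$ says that $h_{i,l}(n)\ge-2\theta(l)$. Since $|C_{i,j}|\ge3$ and $h_{j,l}(n)\ge\theta(l+1)$, we obtain
\begin{align*}
h_{i,l'}(S_jn)&=h_{i,l'}(n)+|C_{i,j}|\,\theta(l')\ge\theta(l'),\\
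h_{j,l}(S_jn)&=h_{j,l}(n)-\theta(l+1)-\theta(l)\ge-\theta(l).
\end{align*}
For $l>l'$ we have $2\theta(l')-\theta(l)\ge0$, as required.
\end{proof}

The involution $n\mapsto n^\vee$ given by $Y_{i,l}\mapsto Y_{i,-l}^{-1}$ exchanges $\te_i$ with $\tf_i$ and commutes with $W$. We call $n$ \emph{positive} if it satisfies $D(1,2)$ and $D(3,2)$, and \emph{negative} if $n^\vee$ is positive. Let $K=\{1,S_1,S_3,S_1S_3\}$.

\begin{lem}\label{cone}
Let $n$ be positive or negative. Then $n$ is $2$-extremal. Moreover every monomial $k_rS_2k_{r-1}S_2\cdots k_1S_2n$, with $r\ge1$, $k_a\in K$ and $k_1,\dots,k_{r-1}\ne1$, is $i$-extremal for all $i$.
\end{lem}

\begin{proof}
By duality we may assume that $n$ is positive. Then $n$ and $n'=S_2n$ are $2$-extremal. By Lemma~\ref{flip}, $n'$ satisfies $D(2,1)$ and $D(2,3)$, so $\eps_1(n')=\eps_3(n')=0$. The operator $S_1$ does not change the $h_{3,l}$, and $S_3$ does not change the $h_{1,l}$. Hence all elements of $Kn'$ are $1$- and $3$-extremal. By induction on $r$, it now suffices to show that $S_1n'$, $S_3n'$ and $S_1S_3n'$ are positive.

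The monomial $S_1n'$ satisfies $D(1,2)$ by Lemma~\ref{flip}. It satisfies $D(3,2)$ because its heights $h_{2,l}$ and $h_{3,l}$ are nonnegative. The case of $S_3n'$ is the same. Passing from $S_1n'$ to $S_3S_1n'$ applies a power of $\tf_3$, which does not lower any $h_{2,l}$, so $D(1,2)$ is preserved. Likewise $S_1S_3n'$ inherits $D(3,2)$ from $S_3n'$.
\end{proof}

\subsection{A family of monomials}
Let $p,q\in\ZZ^3$ satisfy $p_1q_1>0$ and $p_3q_3>0$. Put $l_2=0$ and $l_i=-\operatorname{sgn}(p_i)$ for $i=1,3$, and set
\[
[p,q]=\prod_{i=1}^3Y_{i,l_i+1}^{p_i}Y_{i,l_i-1}^{q_i}.
\]
Its height $h_{i,l}$ is $0$, $p_i$ or $p_i+q_i$ according as $l>l_i$, $l=l_i$ or $l<l_i$. We have $[p,q]^\vee=[-q,-p]$, and the following rules hold.
\begin{enumerate}
\item[(a)] For $i=1,3$, the monomial $[p,q]$ is $i$-extremal and $S_i[p,q]=[s_ip,s_iq]$, where $s_1p=(-p_1,p_2+3p_1,p_3)$ and $s_3p=(p_1,p_2+4p_3,-p_3)$. Indeed, for $p_i,q_i>0$ the operator $S_i$ multiplies by $A_{i,1}^{-p_i}A_{i,-1}^{-q_i}$, and the other case is the inverse of this one.
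\item[(b)] If $p_2\le0\le q_2$, then $\eps_2=-p_2$ and $\varphi_2=q_2$. On the whole $2$-string, $\te_2$ and $\tf_2$ multiply by $A_{2,0}$ and $A_{2,0}^{-1}$.
\item[(c)] If $2p_2\ge\max(|p_1|,|p_3|)$ and $2q_2\ge\max(|q_1|,|q_3|)$, then $[p,q]$ is positive. Indeed, let $i\in\{1,3\}$ and $l>l'$. The height $h_{2,l'}$ is nonnegative, it is at least $p_2$ if $l=l_i$, and it equals $p_2+q_2$ if $l<l_i$. Dually, $[p,q]$ is negative if these two inequalities hold with $-p_2,-q_2$ in place of $p_2,q_2$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{three}]
Rules (a) and (b) give the following pairs $p,q$.
\[
\begin{array}{l|ll|ll}
 &\multicolumn{2}{c|}{n=m}&\multicolumn{2}{c}{n=m'}\\ \hline
n&(-93,-9,72)&(-93,0,72)&(-96,0,68)&(-96,16,68)\\
S_2n&(-93,0,36)&(-120,9,72)&(-96,-16,132)&(-48,0,68)\\ \hline
S_1n&(93,-288,72)&(93,-279,72)&(96,-288,68)&(96,-272,68)\\
S_3n&(-93,279,-72)&(-93,288,-72)&(-96,272,-68)&(-96,288,-68)\\
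S_1S_2n&(93,-279,36)&(120,-351,72)&(96,-304,132)&(48,-144,68)\\
S_3S_2n&(-93,144,-36)&(-120,297,-72)&(-96,512,-132)&(-48,272,-68)\\
S_1S_3S_2n&(93,-135,-36)&(120,-63,-72)&(96,224,-132)&(48,128,-68)
\end{array}
\]
In both cases $S_1S_3n=n^\vee$, so $KS_2S_1S_3n=(KS_2n)^\vee$.

The monomials in $Kn$, $KS_2n$ and $KS_2n^\vee$ are $1$- and $3$-extremal by (a). Among them, $n$, $S_2n$ and their duals are $2$-extremal by (b). Each of the others appears in the last five rows of the table or is dual to a monomial which does, so it is positive or negative by (c). Every element of $W$ acts as a word $k_rS_2\cdots k_1S_2k_0$ with $k_a\in K$ and $k_1,\dots,k_{r-1}\ne1$. Hence every remaining element of the orbit of $n$ is obtained from one of these positive or negative monomials as in Lemma~\ref{cone}. This proves that $m$ and $m'$ are extremal.

Next, (a) and (b) give
\begin{align*}
S_1S_3m&=[(93,0,-72),(93,9,-72)],\\
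\tf_2S_1S_3m&=[(96,-1,-72),(93,8,-68)],\\
S_1S_3\tf_2S_1S_3m&=[(-96,-1,72),(-93,15,68)],\\
\te_2S_1S_3\tf_2S_1S_3m&=[(-96,0,68),(-96,16,68)]=m'.
\end{align*}
So $m$ and $m'$ lie in one component. We have $(\mu,\mu)=2(93^2+72^2)=27666$ and $(\mu',\mu')=2(96^2+68^2)=27680$.

Finally we apply the same operators to $u_\mu$. By \cite[Proposition~3.1]{HN}, a monomial $Y_{1,0}^{\nu_1}Y_{2,1}^{\nu_2}Y_{3,2}^{\nu_3}$ is equivalent to $u_\nu$ under $\sim$. Thus
\[
S_1S_3u_\mu\sim u_{-\mu}\sim n_0=Y_{1,0}^{186}Y_{2,1}^{9}Y_{3,2}^{-144}.
\]
We have $\tf_2n_0=n_0A_{2,2}^{-1}=Y_{1,0}^{186}Y_{1,2}^3Y_{2,1}^8Y_{2,3}^{-1}Y_{3,2}^{-140}$. The operator $S_1S_3$ multiplies this by $A_{1,1}^{-186}A_{1,3}^{-3}A_{3,1}^{140}$, so
\[
S_1S_3\tf_2n_0=Y_{1,2}^{-186}Y_{1,4}^{-3}\,Y_{2,1}^6Y_{2,3}^8\,Y_{3,0}^{140}.
\]
This monomial is killed by $\te_2$. Hence $\te_2S_1S_3\tf_2S_1S_3$ kills $u_\mu$ but not $m$, and $m\not\sim u_\mu$.
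\end{proof}

\section{Discussions}\label{disc}

(1) The two counterexamples of this paper have the same mechanism. In \eqref{cyc} each operator of a cycle lowers the function $\eps$ of the next one, and in $\widetilde\B$ this cannot happen for the operators $\tf_i$ themselves. It does happen for their conjugates under $W$. At the monomial $\tf_2m'$, each of $\tf_2$ and $S_1S_3\tf_2S_1S_3$ lowers the function $\eps$ belonging to the other.

(2) By Theorem~\ref{emb}, the component in Theorem~\ref{three} occurs in some $\B(\lambda)$, and hence in $\widetilde\B$. The Peter--Weyl decomposition of \cite{Ns,BN} identifies each extremal element of weight $\mu$ with the generator of a copy of $\B_0(\mu)$. In this form it does not extend to all symmetrizable Kac--Moody algebras.

(3) Two questions remain open. We do not know exactly which indefinite Cartan matrices of rank at least three satisfy (P); Lemma~\ref{flip} uses large off-diagonal entries, and says nothing about $E_{10}$ for example. Nor do we know whether every component of $\M$ is abstractly isomorphic to some $\B_0(\lambda)$. Theorem~\ref{three} shows only that an extremal monomial need not correspond to the generator.

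\end{document}
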